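\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assR}{Reaction Assumption}
\newtheorem*{assI}{Moment $\&$ Convergence Assumption}

\title[Nonlinear reactions on spatial random graphs]
{Nonlinear reactions and homogenization for epidemics on spatial random graphs}
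\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let individuals of several types perform random walks on a stationary ergodic weighted graph in $\R^n$. They are born, die and change type at rates that depend nonlinearly on the population around them. Bansaye and Salvi found the hydrodynamic limit for constant individual rates and left density dependent rates open. We prove quenched convergence to a semilinear reaction diffusion system, both for local populations of order one and for local populations that diverge at an arbitrary speed. Logistic growth, non-local competition and the SIR epidemic are covered, with no ellipticity or mixing assumption on the graph. For logistic growth, the limit holds for all convergent initial conditions with bounded moments if and only if the homogenized matrix is non-degenerate. The main tool is a compactness theorem of Rellich type whose only coercivity hypothesis is this non-degeneracy.
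\end{abstract}

\maketitle

\section{Introduction and main results}

Take a random locally finite set $V\subset\R^n$ and symmetric rates $r(x,y)$ between its points. The guiding example is a Poisson point process with $r(x,y)=\e^{-|x-y|}$. Individuals move on $V$ with these rates, accelerated diffusively, and react with one another on the macroscopic time scale. Our aim is to identify the evolution of their density.

Bansaye and Salvi \cite{BS} solved this problem when each individual gives birth at a constant rate $b$ and dies at a constant rate $d$. Their limit is a linear equation, which describes the first stage of an epidemic. Competition for resources and the depletion of susceptibles both require nonlinear rates. In \cite[Section 6.2]{BS} they propose the individual death rate $d+c\eta(x)$ as an open problem. They predict a logistic equation when the sites are heavily populated, and an averaged reaction term when they are not. They also ask about rates that depend on the population through a non-local kernel. We answer these questions on every graph to which the homogenization theory of \cite{F23} applies with symmetric rates.

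The mathematical obstacle is that a nonlinear term does not pass to a weak limit. Oscillations of the density have to be excluded on all scales between the microscopic and the macroscopic one. This is usually done with a Poincar\'e inequality or by moving particles along well chosen paths, and a general ergodic graph offers neither. We show that the homogenized matrix alone decides whether such oscillations can survive.

\subsection{Model and main results}

Let $n\ge1$, and let $(\theta_z)_{z\in\R^n}$ be a measurable, measure preserving and ergodic action on $(\Omega,\mathcal F,\P)$. The set $V=V(\omega)$ is locally finite, satisfies $V(\theta_z\omega)=V(\omega)-z$, and has intensity $\gamma\in(0,\infty)$. Its Palm measure is $\P_0$. The rates $r(x,y)=r(y,x)\ge0$ are measurable and translation covariant, with $r(x,x)=0$. We assume that the edges of positive rate connect $V$ and that
\begin{equation}\label{second}
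\E_0\Big[\sum_{y\in V}r(0,y)(1+|y|^2)\Big]<\infty .
\end{equation}
We also assume that the action is almost surely free and that $L^2(\P_0)$ is separable. These are conditions (A1)--(A8) of \cite{F23} for the counting measure on $V$. The homogenized matrix is the symmetric matrix $D$ given by
\begin{equation}\label{defD}
e\cdot De=\frac12\inf_{\psi\in L^\infty(\P_0)}
\E_0\Big[\sum_{y\in V}r(0,y)\big(e\cdot y+\psi(\theta_y\omega)-\psi(\omega)\big)^2\Big],\qquad e\in\R^n .
\end{equation}

There are $k$ types of individuals, with speeds $\sigma_1,\dots,\sigma_k>0$. A configuration is $\eta=(\eta^i(x))\in(\N_0^k)^V$, and $|\cdot|$ denotes the $\ell^1$ norm on $\R^k$. Fix a finite set of reactions $\mathcal R\subset\{-1,0,1,\dots\}^k\setminus\{0\}$. Given $N\in\N$ and a population scale $K=K_N\geq1$, the transitions are
\begin{equation}\label{rates}
\begin{cases}
\text{an individual of type $i$ jumps from $x$ to $y$}
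 &\text{with rate }N^2\sigma_i\,\eta^i(x)\,r(x,y),\\
\text{$\eta(x)$ becomes $\eta(x)+\nu$, for $\nu\in\mathcal R$,}
 &\text{with rate }K\,c_\nu(x,\eta/K).
\end{cases}
\end{equation}
We call $\mathcal L^N$ the corresponding generator. We treat two regimes: either $K_N=1$ for all $N$, or $K_N\to\infty$. Any other constant value of $K$ can be absorbed in the rates. The functions $c_\nu(x,\zeta)\ge0$, for $\zeta\in(\R_+^k)^V$, may depend on $\omega$ in a measurable and translation covariant way.

\begin{assR}
There are $p\ge1$, $\kappa>1$, a covariant probability kernel $J(x,y)$ on $V$ and a covariant function $\Lambda(x)\ge1$ with $\E_0[\Lambda(0)^\kappa]<\infty$ such that the following holds, with $\|\zeta\|_x:=\sum_yJ(x,y)|\zeta(y)|$.
\begin{itemize}
\item[(R1)] $|c_\nu(x,\zeta)-c_\nu(x,\zeta')|\le\Lambda(x)(1+\|\zeta\|_x+\|\zeta'\|_x)^{p-1}\|\zeta-\zeta'\|_x$ whenever these norms are finite.
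\item[(R2)] $c_\nu(x,\zeta)=0$ if $\nu^i=-1$ and $\zeta^i(x)=0$ for some $i$.
\item[(R3)] If $\sum_{i:\sigma_i=\sigma}\nu^i>0$ for some speed $\sigma$, then $c_\nu(x,\zeta)\le C|\zeta(x)|$, with $C$ deterministic.
\end{itemize}
\end{assR}

Thus births, and conversions to a different speed, occur at a bounded rate per individual present. Deaths and the other conversions may have rates of any polynomial growth. Our first statement fixes the meaning of the process with infinitely many individuals. We write $P^\omega$ and $E^\omega$ for probability and expectation in a given environment.

\begin{thm}\label{existence}
For $\P$-a.a.~$\omega$ the following holds. Fix $N$ and $T$, and let $\sup_xE^\omega|\eta_0(x)|^q<\infty$ for some $q>p$. The Markov chains \eqref{rates} started from $\eta_0\one_{\{|x|\le j\}}$, $j\in\N$, do not explode, and their laws are tight in $\mathcal D([0,T],(\N_0^k)^V)$. Every limit point as $j\to\infty$ solves the martingale problem for $\mathcal L^N$ on bounded local functions.
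\end{thm}

Any such limit point is called a \emph{version} of the process, and our results hold for all versions. If $k=1$, $\mathcal R\subset\{\pm1\}$ and the rates depend only on $\zeta(x)$, the basic coupling makes the chains increase with $j$, so there is only one version. For constant individual rates it is the process of \cite{BS}.

Put $u_t^N=\eta_t^N/K_N$ and $\pi^N_t=(\gamma N^n)^{-1}\sum_xu_t^N(x)\delta_{x/N}$. With this normalization the density is the mean population of a site, in units of $K_N$.

\begin{assI}
The initial configurations satisfy:
\begin{itemize}
\item[(i)] $\sup_{N,x}E^\omega|u_0^N(x)|^q<\infty$ for some $q>p$;
\item[(ii)] there is a bounded Borel function $\rho_0:\R^n\to\R_+^k$ such that $\int G\,\dd\pi_0^N\to\int G\rho_0\,\dd z$ in $P^\omega$-probability for all $G\in C_c^\infty(\R^n)$.
\end{itemize}
\end{assI}

The Poisson domination required in \cite{BS} implies (i) for every $q$. For $v\in\R^k_+$, let $\zeta_v$ have independent Poisson entries $\zeta_v^i(x)$ of mean $v^i$ if $K_N=1$, and let $\zeta_v\equiv v$ if $K_N\to\infty$. Define
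\[
R(x,\zeta):=\sum_{\nu\in\mathcal R}\nu\,c_\nu(x,\zeta),\qquad
F(v):=\E_0\big[E\,R(0,\zeta_v)\big].
\]

\begin{thm}\label{main}
For $\P$-a.a.~$\omega$ the following holds. Let the initial configurations satisfy the Moment $\&$ Convergence Assumption, and suppose that one of these conditions holds:
\begin{itemize}
\item[(a)] $D$ is non-degenerate;
\item[(b)] $\rho_0$ is continuous, the variables $(\eta_0^N(x))_{x\in V}$ are independent, and for every $\varrho>0$ one has $N^{-n}\sum_{|x|\le\varrho N}|E^\omega u_0^N(x)-\rho_0(x/N)|\to0$;
\item[(c)] $k=1$ and $R(x,\zeta)=\lambda\zeta(x)$ for a constant $\lambda$.
\end{itemize}
Then, for all $T>0$ and $G\in C_c(\R^n)$,
\begin{equation}\label{conv}
\sup_{t\le T}\Big|\int G\,\dd\pi^N_t-\int G\rho_t\,\dd z\Big|\longrightarrow0\qquad\text{in $P^\omega$-probability},
\end{equation}
where $\rho$ is the unique bounded non-negative mild solution, with initial value $\rho_0$, of
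\begin{equation}\label{pde}
\partial_t\rho^i=\sigma_i\nabla\cdot D\nabla\rho^i+F^i(\rho),\qquad i=1,\dots,k .
\end{equation}
\end{thm}

Case (c) contains the hydrodynamic limits of \cite[Theorems 1.2 and 1.2$'$]{BS}. The \emph{logistic model} is the case $k=1$, $\sigma_1=1$, $c_{+1}=b\zeta(x)$ and $c_{-1}=\zeta(x)(d+c\zeta(x))$, with $c>0$.

\begin{cor}\label{logistic}
Let $V$ be a Poisson point process in dimension $n\ge2$ and $r(x,y)=\e^{-|x-y|}$. For the logistic model, \eqref{conv} holds under the Moment $\&$ Convergence Assumption with any $q>2$, and
\[
F(\rho)=(b-d-c-c\rho)\rho\quad\text{if }K_N=1,\qquad
F(\rho)=(b-d-c\rho)\rho\quad\text{if }K_N\to\infty .
\]
\end{cor}

Condition (a) is exactly what general initial data require.

\begin{thm}\label{sharp}
Suppose that $D$ is degenerate and consider the logistic model, in either regime. For $\P$-a.a.~$\omega$ there are product Poisson initial configurations that satisfy the Moment $\&$ Convergence Assumption with $\rho_0\equiv1$ and have the following property. For every $t>0$, $\pi_t^N$ converges in probability to a constant density strictly smaller than the solution of \eqref{pde}.
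\end{thm}

\subsection{State of the art, techniques and structure of the paper}

On homogeneous lattices, reaction diffusion equations were derived from rapid stirring in \cite{DFL}, and for unbounded numbers of particles per site in \cite{BDPP,Mou}. Density dependent scalings are studied in \cite{Blount}. A recent extension to the Sierpi\'nski gasket is \cite{vMT}. On point processes, the closest results are the linear theorem of \cite{BS} and the homogenization theorems of Faggionato \cite{F23,F25}. The second of these removes the decorrelation condition (A9) that \cite{BS} needed. For a nonlinear system on a degenerate graph, the closest work we know is \cite{F10}, on zero range processes on the percolation cluster. Its replacement lemma uses independence of the conductances, through bounds on the chemical distance. We know of no earlier hydrodynamic limit with nonlinear reactions on the graphs considered here.

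\begin{description}
\item[Section \ref{sec:ex}] A branching random walk dominates the process and gives moment bounds that are uniform in space. We deduce Theorem \ref{existence} and reduce the main theorem to finite systems.

\item[Section \ref{sec:hom}] We recall the semigroup convergence of \cite{F23,F25} and prove some averaging lemmas on the microscopic scale.

\item[Section \ref{sec:comp}] We prove that bounded functions of bounded energy form an asymptotically compact family when $D$ is non-degenerate (Theorem \ref{compact}). A compact embedding is proved in \cite{FHS} under additional conditions that yield Poincar\'e and Sobolev inequalities. Here we instead multiply the function by the divergence free flux of the corrector. After mollification, its gradient becomes a bounded term plus the divergence of a small term, both in $L^1$, and a weak $(1,1)$ estimate concludes. This last step is the mechanism of Allard's strong constancy lemma \cite{Allard}; see also \cite{DPR}.

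\item[Section \ref{sec:rep}] Over a short time the individuals move almost independently. This gives local equilibrium without entropy estimates.

\item[Section \ref{sec:proof}] We compare the process with \eqref{pde} in mild form, an approach used for exclusion processes in \cite{Nagy}. Uniformity in time uses the corrected test functions of \cite{GJ}, as in \cite{BS}. A capacity bound takes the place of the Kipnis--Varadhan estimate. We then prove Theorem \ref{sharp}.

\item[Section \ref{sec:exa}] We prove Corollary \ref{logistic}, give further examples, and list what remains open.
\end{description}

\subsection{Notation}

A \emph{stationary field} is a function $a(x)=a(\theta_x\omega)$ on $V$. We apply ergodic theorems to countably many such fields, and fix $\omega$ outside the resulting null set. From now on $P=P^\omega$ and $E=E^\omega$. Constants $C$ may depend on $\omega$, $T$ and the bounds in the assumptions, but not on $N$ or on the site. We often omit the index $N$.

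Let $V(x,\ell)=\{y\in V:|y-x|\le\ell\}$, and let $B_\varrho$ be the centered ball of radius $\varrho$ in $\R^n$. A function $G$ on $\R^n$ is identified with $x\mapsto G(x/N)$ on $V$. We set
\[
\la f,g\ra=\frac1{\gamma N^n}\sum_{x}f(x)g(x),\qquad
\EE(f)=\frac{N^2}{2\gamma N^n}\sum_{x,y}r(x,y)\big(f(y)-f(x)\big)^2 .
\]
The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_q$ refer to the measure defining $\la\cdot,\cdot\ra$, while $\|\cdot\|_{L^1}$ refers to Lebesgue measure. We also use $\|f\|_w=\la|f|,w\ra$, where $w(z)=\e^{-|z|}$.

The walk with rates $N^2r$ has generator $L^N$, semigroup $P_t=P_t^N$ and kernel $p_t(x,y)$. It does not explode \cite[Lemma 3.5]{F23}, so $p_t$ is symmetric and stochastic. The spectral theorem gives $\EE(P_tf)\le\|f\|_2^2/t$. For a stationary field $a\ge0$, the field $a^*=\sup_{t\ge0}P_ta$ is stationary and does not depend on $N$. Finally, $S_t$ is the semigroup of the Brownian motion with generator $\nabla\cdot D\nabla$.

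\section{Existence of the process and first estimates}\label{sec:ex}

\subsection{Finitely many individuals}

In this subsection $\eta_0$ has bounded support and $\sup_xE|u_0(x)|^q<\infty$. The constants do not depend on the support or on $K$. By (R2) and (R3), no reaction occurs at an empty site, so every finite configuration has finite total rate.

\begin{lem}\label{moments}
The chain does not explode, and $E|u_t(x)|^q\le C$ for all $x\in V$ and $t\le T$.
\end{lem}

\begin{proof}
Let $Z$ be the following branching random walk started from $\eta_0$. Individuals keep their speed and never die. At a constant rate $b'$, each one produces on its site $\max_\nu|\nu|$ children of every speed.

We couple $\eta$ with $Z$ so that, for every site and speed, $Z$ has at least as many individuals as $\eta$. Match each individual of $\eta$ with one of $Z$ having the same site and speed, and move them together. Only the reactions in (R3) can destroy the inequality. Their total rate at $x$ is at most $b'|\eta(x)|$ if $b'$ is large, so each can be made to coincide with a branching of $Z$ at $x$. Up to time $T$ the process $Z$ takes finitely many values. Hence $\eta$ stays in a finite set and does not explode.

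Given $\eta_0$, the total population $Z_t(x)$ at $x$ is a sum of independent variables $Y_l$, one for each initial individual, located at $x_l$ say. The genealogy is independent of the motion, and the family size $W$ has all moments. Given the genealogy, a descendant has position law $p_\tau(x_l,\cdot)$, where $\tau$ is the integral of the speed along its ancestral line. Since $Y_l^q\le W^{q-1}Y_l$, both $EY_l$ and $EY_l^q$ are at most $\int p_\tau(x_l,x)\mu_t(\dd\tau)$, for a measure $\mu_t$ of mass at most $C$ that does not depend on $l$. Rosenthal's inequality for non-negative variables gives
\[
E\big[(Z_t(x)/K)^q\,\big|\,\eta_0\big]\le C\big(h^q+K^{1-q}h\big),\qquad
h=\int P_\tau|u_0|(x)\,\mu_t(\dd\tau).
\]
By Jensen's inequality, $Eh^q\le C$.
\end{proof}

Let $\zeta,\zeta'$ be random, with $\sup_yE(|\zeta(y)|^q+|\zeta'(y)|^q)\le C$, and put $\vartheta=(q-p)/(q-1)$. Then (R1) and the inequalities of Jensen and H\"older give
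\begin{equation}\label{holder}
E[c_\nu(x,\zeta)^{q/p}]^{p/q}\le C\Lambda(x),\qquad
E|c_\nu(x,\zeta)-c_\nu(x,\zeta')|\le C\Lambda(x)\big(E\|\zeta-\zeta'\|_x\big)^\vartheta .
\end{equation}
For the second bound, use $X^{p-1}Y\le X^{p-\vartheta}Y^\vartheta$ for $0\le Y\le X$, and $(p-\vartheta)=q(1-\vartheta)$.

Let $g_s(x)$ be bounded and $C^1$ in $s$. By Dynkin's formula,
\begin{equation}\label{dynkin}
M_t=\sum_x\big(u^i_tg_t-u^i_0g_0\big)(x)
-\int_0^t\sum_x\big(u_s^i\,(\partial_s+\sigma_iL^N)g_s+R^i(\cdot,u_s)g_s\big)(x)\,\dd s
\end{equation}
is a local martingale. By Lemma \ref{moments}, \eqref{holder} and $K\geq1$, its predictable bracket has expectation at most
\begin{equation}\label{bracket}
C\int_0^t\Big(N^2\sum_{x,y}r(x,y)\big(g_s(y)-g_s(x)\big)^2+\sum_x\Lambda(x)g_s(x)^2\Big)\dd s .
\end{equation}
When this is finite, $M$ is an $L^2$ martingale.

\begin{lem}\label{free}
Let $0<\eps<s\le T$. Let $\xi$ be the configuration at time $s$ when the reactions are switched off from time $s-\eps$ on. There is a coupling with
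$E|u_s(y)-\xi(y)/K|\le C\,(1\wedge\eps\Lambda^*(y))$ for all $y\in V$.
\end{lem}

\begin{proof}
Run the two systems from time $s-\eps$, moving together as many pairs of equal type and site as possible. Let $\Delta_t(x)$ be the absolute difference of their numbers of type $i$ individuals at $x$. An unmatched jump lowers $\Delta$ by one at its origin and raises it by at most one at its target. A reaction raises it by at most $|\nu|$. Apply Dynkin's formula to $\sum_xp_{\sigma_i(s-t)}(y,x)\Delta_t(x)$. Localization, Fatou's lemma and \eqref{holder} give
\[
E\Delta_s(y)\le CK\int_0^\eps P_{\sigma_i\tau}\Lambda(y)\,\dd\tau\le CK\eps\Lambda^*(y).
\]
The bound $E\Delta_s(y)\le CK$ follows from Lemma \ref{moments}, which also applies without reactions.
\end{proof}

\subsection{Infinitely many individuals}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $A\subset V$ be finite. The rate at which $\eta|_A$ changes is at most
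\[
\sum_{x\in A}\Big(CN^2\sum_yr(x,y)\big(|\eta(x)|+|\eta(y)|\big)+K\sum_\nu c_\nu(x,\eta/K)\Big).
\]
It is bounded in $L^{q/p}(P)$, uniformly in $j$ and $t$. By H\"older's inequality, the probability of a change within time $h$ after a stopping time is therefore $O(h^{1-p/q})$. Aldous' criterion and Lemma \ref{moments} give tightness. The moment bound passes to limit points by Fatou's lemma.

Let $f$ be bounded and local. In the rates appearing in $\mathcal L^Nf$, replace $\eta$ by $(\eta\wedge\ell)\one_{\{|x|\le\ell\}}$. The result is a bounded local function. By \eqref{holder} and $\sum_yr(x,y)<\infty$, the error tends to $0$ in $L^1(P)$ as $\ell\to\infty$, uniformly in $j$ and $t$, and also under any limit point. The martingale identities thus pass to the limit.
\end{proof}

It is enough to prove Theorem \ref{main} when each $\eta_0^N$ has bounded support. Indeed, the event that the supremum in \eqref{conv} exceeds a given number is open in the Skorokhod topology, because $t\mapsto\int G\rho_t$ is continuous. So for any version we can choose $j_N\ge N^2$ such that its probability exceeds that for the chain truncated at $j_N$ by at most $1/N$. The truncated initial data satisfy the same hypotheses. We assume bounded supports from now on.

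\subsection{The limit equation}

By (R3) there is a constant $b_1$ such that, for every speed $\sigma$,
\begin{equation}\label{mass}
\sum_{i:\sigma_i=\sigma}R^i(x,\zeta)\le b_1|\zeta(x)|,\qquad\sum_{i:\sigma_i=\sigma}F^i(v)\le b_1|v| .
\end{equation}
Set $H_0=\sum_i\sup\rho_0^i$ and $H(t)=H_0\e^{kb_1t}$, so that $H(t)=H_0+kb_1\int_0^tH(s)\dd s$.

\begin{lem}\label{mild}
The function $F$ is locally Lipschitz. There is a unique bounded non-negative solution on $[0,T]$ of
\begin{equation}\label{mildeq}
\rho^i_t=S_{\sigma_it}\rho^i_0+\int_0^tS_{\sigma_i(t-s)}F^i(\rho_s)\,\dd s,
\end{equation}
and $|\rho_t|\le H(t)$. In cases (a) and (b), $\rho_t$ is continuous for every $t>0$.
\end{lem}

\begin{proof}
If $K_N\to\infty$, the Lipschitz property is immediate from (R1). If $K_N=1$ and $h\in\R_+^k$, write $\zeta_{v+h}$ as an independent sum $\zeta_v+\zeta_h$. For increasing $f\geq0$, the Mecke formula gives $E[\|\zeta_h\|_0f(\|\zeta_h\|_0)]\le|h|\,Ef(\|\zeta_h\|_0+1)$. With (R1) this yields $|F(v+h)-F(v)|\le C|h|$ on bounded sets. Compare general $v,v'$ with $v\wedge v'$.

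Uniqueness follows from Gronwall's lemma. For existence, let $\tilde F(v)=F(v\min(1,H(T)/|v|))$, which is Lipschitz. By (R2), $\tilde F^i(v)+\lambda v^i\ge0$ for $\lambda$ large. Picard iteration with the semigroups $\e^{-\lambda t}S_{\sigma_it}$ and the nonlinearity $\tilde F(v)+\lambda v$ converges uniformly to a non-negative solution for $\tilde F$. Summing over $i$ and using \eqref{mass} gives $|\rho_t|\le H(t)$, so the truncation is inactive. In cases (a) and (b), $S_t\rho_0$ is continuous for $t>0$, and hence so are the iterates.
\end{proof}

\section{Tools from homogenization}\label{sec:hom}

\subsection{The semigroup}

We use three known facts. The first is the ergodic theorem \cite[Proposition 3.1]{F23}: for a stationary field $a\in L^1(\P_0)$ and $G\in C_c(\R^n)$,
\begin{equation}\label{erg}
\la a,G\ra\longrightarrow\E_0[a]\int G\,\dd z .
\end{equation}
It implies $\sum_{|x|\le\varrho}|a(x)|\le C\varrho^n$ for $\varrho\geq1$. Hence \eqref{erg} extends to continuous functions with exponential decay.

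The second is \cite[Theorem 4.4]{F23}, in the form without (A9) given in \cite[Theorem 4.3]{F25}: for $\P$-a.a.~$\omega$, all $G\in C_c(\R^n)$ and all $t\ge0$,
\begin{equation}\label{homog}
\|P_tG-S_tG\|_1\to0,\qquad
\Big\|(1-L^N)^{-1}G-\int_0^\infty\e^{-s}S_sG\,\dd s\Big\|_1\to0 .
\end{equation}
A cut-off and conservation of mass extend the first limit to $G=w$.

The third is Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{Stein}. The environment seen from the walk is reversible for $\P_0$, so $\|a^*\|_{L^\kappa(\P_0)}\le C\|a\|_{L^\kappa(\P_0)}$ for $a\ge0$.

For a sequence $f=(f_N)$ of random functions on $V$, define the seminorms
\[
\tn f=\limsup_{N\to\infty}E\|f_N\|_w,\qquad[f]=\sup_{0<\delta\le1}\tn{P_\delta f}.
\]
The second one does not see oscillations on the microscopic scale.

\begin{lem}\label{transport}
Let $t$ range over a bounded interval.
\begin{itemize}
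\item[(i)] If $E|f_N|\le C\Lambda^*$, then $\tn{P_tf}\le C\tn f$.
\item[(ii)] If $E|f_N|\le C\Lambda$, then $[f]\le C\tn f$, and $\tn{P_tf}\le C[f]$ for $t>0$.
\item[(iii)] If $G$ is bounded and continuous, then $\tn{P_tG-S_tG}=0$.
\end{itemize}
The constants in the conclusions of (i) and (ii) depend only on the interval and on $D$.
\end{lem}

\begin{proof}
By symmetry, $E\|P_tf_N\|_w\le\la E|f_N|,P_tw\ra$. Split the sum according to whether $\Lambda^*\le A$. It is at most
\[
\la E|f_N|,S_tw\ra+CA\|P_tw-S_tw\|_1+C\big\la(\Lambda^*\one_{\{\Lambda^*>A\}})^*,w\big\ra .
\]
We have $S_tw\le Cw$, and the second term vanishes as $N\to\infty$. The limit of the third tends to $0$ as $A\to\infty$, by \eqref{erg} and Stein's theorem. This proves (i). For (ii), apply (i) to $f$ and to $P_{t\wedge1}f$. For (iii), cut off $G$ and use \eqref{homog} and (i).
\end{proof}

If $E|f_N|\le C\Lambda$, then $E\|P_tf_N\|_w\le C\|\Lambda^*\|_w\le C$ uniformly in $t$ and $N$. By Fatou's lemma we may therefore bound $\tn{\cdot}$ of a time integral of such terms by the integral of $\tn{\cdot}$.

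\begin{lem}\label{spread}
For $t>0$ and $\ell\in\N_0$, let $\alpha_{t,\ell}(x)=\sup_{s\ge t}\sup_yp_s(y,V(x,\ell))$. Then $\tn{\alpha_{t,\ell}}=0$.
\end{lem}

\begin{proof}
Take first $N=1$. We have $p_s(y,x)\le p_{2s}(x,x)^{1/2}$. The right hand side decreases to $0$ by the spectral theorem, since an $\ell^2$ function of zero energy on an infinite connected graph vanishes. Thus the stationary fields $\alpha_{t,\ell}\le1$ decrease to $0$ as $t\to\infty$. For general $N$ the time $t$ is replaced by $N^2t$, and \eqref{erg} concludes.
\end{proof}

\subsection{Local averages}

Let $\osc_\ell f(x)=\max_{y\in V(x,\ell)}|f(y)-f(x)|$. We call a sequence $(f_N)$ \emph{slow} if $\tn{1\wedge\osc_\ell f}=0$ for every $\ell$. Continuous functions of $x/N$ are slow. So are Lipschitz functions of slow sequences, and products of bounded slow sequences.

\begin{lem}\label{slow}
If $\EE(f_N)\le C$, then $(f_N)$ is slow. If $\sup_{N,x}E|f_N(x)|^q<\infty$ and $t>0$, then $(P_tf_N)$ is slow.
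\end{lem}

\begin{proof}
Fix $\ell\le j$. Call $x$ good if $\#V(x,2j)\le j^{n+1}$ and every site of $V(x,\ell)$ is joined to $x$ by a path in $V(x,j)$ with rates at least $1/j$. The origin is good with $\P_0$-probability tending to $1$ as $j\to\infty$. For good $x$,
\[
\osc_\ell f(x)^2\le j^{n+2}\sum_{y\in V(x,j)}\sum_{y'}r(y,y')\big(f(y')-f(y)\big)^2,\qquad
\osc_\ell g(x)\le2\sum_{y\in V(x,\ell)}|g(y)| .
\]
Each $y$ belongs to $V(x,j)$ for at most $j^{n+1}$ good sites $x$. Hence
\[
\|1\wedge\osc_\ell(f+g)\|_w\le\|\one_{\rm not\ good}\|_w+C_jN^{-1}\EE(f)^{1/2}+C_j\|g\|_w .
\]
For the first claim take $g=0$, and let $N\to\infty$ and then $j\to\infty$.

For the second, let $f'_N=f_N\one_{\{|f_N|\le A,\,|x|\le AN\}}$. Then $\EE(P_tf_N')\le C_A$. By Lemma \ref{transport}, $\tn{P_t(f-f')}\to0$ as $A\to\infty$. Take the limits in the order $N$, $A$, $j$.
\end{proof}

Fix a smooth probability density $\psi$ supported in $B_1$, let $\psi_\ell=\ell^{-n}\psi(\cdot/\ell)$, and put
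\[
Qf(z)=Q_{N,\ell}f(z)=\gamma^{-1}\sum_xf(x)\psi_\ell(Nz-x),\qquad\text{so that}\quad\int Qf\,\dd z=\la f,1\ra .
\]

\begin{lem}\label{average}
Let $a\in L^1(\P_0)$ be a stationary field and $\varrho>0$.
\begin{itemize}
\item[(i)] $\lim_\ell\limsup_N\|Qa-\E_0[a]\|_{L^1(B_\varrho)}=0$.
\item[(ii)] Let $\E_0[a]=0$, and let $(f_N)$ be slow and supported in $\{|x|\le\varrho N\}$, with $|f_N|\le1$. Then $\lim_\ell\limsup_NE\|Q(af_N)\|_{L^1}=0$. In particular $E|\la a,f_N\ra|\to0$.
\item[(iii)] If $a$ is bounded, $\E_0[a]=0$, and $(f_N)$ is slow with $|f_N|\le1$, then $[af]=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume $a\ge0$. We have $Qa(z)=a_\ell(\theta_{Nz}\omega)$, where $a_\ell=\gamma^{-1}\sum_xa(x)\psi_\ell(-x)$ has $\P$-mean $\E_0[a]$. By \eqref{erg} and Scheff\'e's lemma, $a_\ell\to\E_0[a]$ in $L^1(\P)$. By the ergodic theorem for $(\theta_z)$, the inner limit equals $|B_\varrho|\,\E|a_\ell-\E_0[a]|$.

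(ii) Compare $f_N$ with its value at one site of the ball of radius $\ell$ around $Nz$. This gives
\[
|Q(af_N)|\le|Qa|+Q(|a|\osc_{2\ell}f_N).
\]
Integrate over $B_{\varrho+1}$. The first term is handled by (i). The second has expectation at most $CA\,E\|\osc_{2\ell}f_N\|_w+C\|a\one_{\{|a|>A\}}\|_w$, which vanishes as $N\to\infty$ and then $A\to\infty$.

(iii) By Lemma \ref{transport} we may multiply $f_N$ by a continuous cut-off. Then $\|P_\delta(af_N)\|_w=\la a,f_Ng_N\ra$, where $g_N=P_\delta(w\sgn P_\delta(af_N))$. Now $|g_N|\le1$ and $\EE(g_N)\le\|w\|_2^2/\delta$. So $(g_N)$ is slow, and (ii) applies.
\end{proof}

\section{A compactness theorem without ellipticity}\label{sec:comp}

\begin{thm}\label{compact}
Suppose that $D$ is non-degenerate. For $\P$-a.a.~$\omega$ and all $C_0,\eps>0$, there is a finite set $\mathcal G$ of continuous functions $\R^n\to[-1,1]$ with the following property. For all large $N$, every $f:V\to[-1,1]$ with $\EE(f)\le C_0$ satisfies $\min_{G\in\mathcal G}\|f-G\|_w\le\eps$.
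\end{thm}

We start from the standard construction of the corrector flux. Let $e_1,\dots,e_n$ be the canonical basis.

\begin{lem}\label{flux}
For $j=1,\dots,n$ there is a covariant function $\Theta_j(x,y)$, antisymmetric on the edges of positive rate, such that $\E_0[\sum_yr(0,y)\Theta_j(0,y)^2]<\infty$ and
\[
\sum_yr(x,y)\Theta_j(x,y)=0\quad\forall x\in V,\qquad
\frac12\E_0\Big[\sum_yr(0,y)\Theta_j(0,y)\,y\Big]=De_j .
\]
\end{lem}

\begin{proof}
Work in $L^2$ of the finite measure $\frac12\P_0(\dd\omega)\sum_yr(0,y)\delta_y$. Let $\Theta_j(0,y)$ be the projection of $y_j$ on the orthogonal complement of the gradients $\phi(\theta_y\omega)-\phi(\omega)$, with $\phi$ bounded. The involution $(\omega,y)\mapsto(\theta_y\omega,-y)$ preserves the measure. It changes the sign of $y_j$ and of every gradient, hence of $\Theta_j$. Orthogonality to gradients then reads $\E_0[\phi\sum_yr(0,y)\Theta_j(0,y)]=0$ for all $\phi$, which is the first identity. By \eqref{defD} and polarization, $D_{jl}=(\Theta_j,\Theta_l)=(\Theta_j,y_l)$.
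\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
For $\chi\in C_c^1(\R^n;[0,1])$ we have $\EE(\chi)\le C$ by \eqref{second} and \eqref{erg}. Also $\EE(\chi f)\le2\EE(f)+2\EE(\chi)$ and $\|f-\chi f\|_w\le\|1-\chi\|_w$. It is thus enough to prove the following. Given $\varrho,C_1,\eps$, there is a finite set $\mathcal G$ such that
\begin{equation}\label{goal}
\limsup_N\min_{G\in\mathcal G}\|f_N-G\|_1\le\eps
\end{equation}
for every sequence with $|f_N|\le1$, $\EE(f_N)\le C_1$ and support in $\{|x|\le\varrho N\}$. Such a sequence is slow. Write $f=f_N$, and define smooth vector fields on $\R^n$ by
\[
A_j(z)=\frac1{2\gamma}\sum_{x,y}r(x,y)\Theta_j(x,y)f(x)\,(y-x)\int_0^1\psi_\ell\big(Nz-x-s(y-x)\big)\,\dd s .
\]
They are mollifications of finite measures, so all their derivatives are in $L^1\cap L^\infty$.

\smallskip
\emph{Step 1: the divergence of $A_j$ is bounded.} Integrating the derivative in $s$, we find
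\begin{align*}
\dv A_j(z)&=\frac N{2\gamma}\sum_{x,y}r(x,y)\Theta_j(x,y)f(x)\big(\psi_\ell(Nz-x)-\psi_\ell(Nz-y)\big)\\
&=\frac N{2\gamma}\sum_{x,y}r(x,y)\Theta_j(x,y)\big(f(y)-f(x)\big)\psi_\ell(Nz-x).
\end{align*}
In the second line, antisymmetry first produces $f(y)+f(x)$. The term in $f(x)$ sums to zero by Lemma \ref{flux}, so we may change its sign. Only edges with an endpoint in $\{|x|\le\varrho N\}$ contribute. By Cauchy--Schwarz and \eqref{erg},
\begin{equation}\label{divbound}
\|\dv A_j\|_{L^1}\le\EE(f)^{1/2}\Big(\frac1{\gamma N^n}\sum_{|x|\le\varrho N}\sum_yr(x,y)\Theta_j(x,y)^2\Big)^{1/2}\le C,
\end{equation}
uniformly in $N$ and $\ell$.

\smallskip
\emph{Step 2: $A_j$ is close to $(Qf)De_j$.} Let $a_j(x)=\frac12\sum_yr(x,y)\Theta_j(x,y)(y-x)$. This is an integrable stationary field of mean $De_j$. Since $\|\psi_\ell(\cdot-h)-\psi_\ell\|_{L^1}\le C(1\wedge|h|/\ell)$,
\[
\limsup_N\|A_j-Q(a_jf)\|_{L^1}\le C\,\E_0\Big[\sum_yr(0,y)|\Theta_j(0,y)|\,|y|\,\big(1\wedge|y|/\ell\big)\Big].
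\]
The right hand side tends to $0$ as $\ell\to\infty$, by dominated convergence. Apply Lemma \ref{average}(ii) to $a_j-De_j$. We obtain
\begin{equation}\label{small}
\lim_\ell\limsup_N\|A_j-(Qf)De_j\|_{L^1}=0 .
\end{equation}

\smallskip
\emph{Step 3: a compact part and a small part.} We have $\dv((Qf)De_j)=(D\nabla Qf)_j$, and $D$ is invertible. Hence \eqref{divbound} and \eqref{small} give
\[
\partial_jQf=g_j+\sum_l\partial_lh_{jl},\qquad\|g_j\|_{L^1}\le C_2,\qquad\lim_\ell\limsup_N\|h_{jl}\|_{L^1}=0 .
\]
Here $C_2$ depends only on $\omega,\varrho,C_1$, and we may assume $\|Qf\|_{L^1}\le C_2$. Let $\mathcal B$ be the convolution kernel of $(1-\Delta)^{-1}$; both $\mathcal B$ and $\nabla\mathcal B$ are integrable. Computing $(1-\Delta)Qf$, we get $Qf=f'+f''$ with
\[
f'=\mathcal B*Qf-\sum_j\partial_j\mathcal B*g_j,\qquad
f''=-\sum_{j,l}\partial_j\partial_l(1-\Delta)^{-1}h_{jl}.
\]
By the Kolmogorov--Riesz theorem, $f'$ lies in a compact subset of $L^1(B_{\varrho+1})$ that depends only on $C_2$ and $\varrho$. Let $\Pi$ be the projection of $\R$ on $[-1,1]$. We can then choose a finite set $\mathcal G\subset C_c(B_{\varrho+1};[-1,1])$, independent of $\ell$ and of the sequence, such that $\Pi f'$ is always within $\eps$ of $\mathcal G$ in $L^1(B_{\varrho+1})$.

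The operators $\partial_j\partial_l(1-\Delta)^{-1}$ are of weak type $(1,1)$, by the Mikhlin--H\"ormander theorem \cite[Theorem 6.2.7]{Graf}. So $|\{|f''|>s\}|\le Cs^{-1}\sum\|h_{jl}\|_{L^1}$ for all $s>0$, and
\begin{equation}\label{weak}
\lim_\ell\limsup_N\big\|2\wedge|f''|\big\|_{L^1(B_{\varrho+1})}=0 .
\end{equation}

\smallskip
\emph{Step 4: back to the graph.} For any $g$ we have $Q|g|\le|Qg|+Q\osc_{2\ell}g$. Indeed, on the ball of radius $\ell$ around $Nz$, either $g$ has constant sign or $|g|\le\osc_{2\ell}g$. Take $g=f-G$ with $G\in\mathcal G$, which is slow. As $N\to\infty$,
\[
\|f-G\|_1\le\|Qf-QG\|_{L^1}+o(1)\le\|Qf-G\|_{L^1(B_{\varrho+1})}+\|Q1-1\|_{L^1(B_{\varrho+2})}+o(1).
\]
Since $|Qf|\le Q1$, we also have $|Qf-\Pi f'|\le|Q1-1|+2\wedge|f''|$. Choose $G$ closest to $\Pi f'$, and let $N\to\infty$ and then $\ell\to\infty$. Lemma \ref{average}(i) and \eqref{weak} give \eqref{goal}.
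\end{proof}

\section{A replacement lemma}\label{sec:rep}

This section makes no assumption on $D$. For $0<\eps<s\le T$, define $m=m_{s,\eps}$ by $m^i=P_{\sigma_i\eps}u^i_{s-\eps}$. We have $E|m(x)|^q\le C$, and $m$ is slow by Lemma \ref{slow}.

\begin{lem}\label{replacement}
For every $s\in(0,T]$, $\ \lim_{\eps\downarrow0}\,[R(\cdot,u_s)-F(m_{s,\eps})]=0$.
\end{lem}

\begin{proof}
\emph{Step 1: switching off the reactions.} Let $\xi$ be as in Lemma \ref{free}. By \eqref{holder} and \eqref{erg},
\[
\tn{R(\cdot,u_s)-R(\cdot,\xi/K)}\le C\,\E_0\Big[\Lambda(0)\Big(\sum_yJ(0,y)\big(1\wedge\eps\Lambda^*(y)\big)\Big)^\vartheta\Big],
\]
which tends to $0$ with $\eps$. It remains to show that $[R(\cdot,\xi/K)-F(m)]=0$ for fixed $\eps$. Given the past $\mathcal F_{s-\eps}$, the configuration $\xi$ consists of independent individuals and has mean $Km$.

\smallskip
\emph{Step 2: truncation.} Call $x$ regular if $\Lambda(x)\le\ell$ and $\#V(x,\ell)\le\ell^{n+1}$. Put
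\begin{gather*}
R_\ell(x,\zeta)=\one_{\{x\text{ regular}\}}R\big(x,(\zeta\wedge\ell)\one_{V(x,\ell)}\big),\\
\Phi_\ell(x,v)=E\,R_\ell(x,\zeta_v),\qquad F_\ell(v)=\E_0[\Phi_\ell(0,v)].
\end{gather*}
For fixed $\ell$, the functions $R_\ell(x,\cdot)$ and $\Phi_\ell(x,\cdot)$ are bounded and Lipschitz, uniformly in $x$. For $\zeta$ with bounded $q$-th moments, \eqref{holder} gives
\[
E|R(x,\zeta)-R_\ell(x,\zeta)|\le C\Lambda(x)\Big(\one_{\{x\text{ not regular}\}}+\Big(\ell^{1-q}+\sum_{|y-x|>\ell}J(x,y)\Big)^\vartheta\Big).
\]
The $\P_0$-mean of the right hand side tends to $0$. Thus $\tn{(R-R_\ell)(\cdot,\xi/K)}\to0$ as $\ell\to\infty$, and $F_\ell\to F$ locally uniformly. Since $|F|+|F_\ell|\le C(1+|v|)^p$ and $q>p$, also $\tn{F(m)-F_\ell(m)}\to0$. We may therefore work with $R_\ell$ and $F_\ell$, for fixed $\ell$.

\smallskip
\emph{Step 3: local equilibrium.} We claim that $h(x)=R_\ell(x,\xi/K)-\Phi_\ell(x,m(x))$ satisfies $[h]=0$.

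If $K\to\infty$, the conditional variance of $\xi^i(y)/K$ is at most $m^i(y)/K$. Hence $E|h(x)|\le CK^{-1/2}+CE[1\wedge\osc_\ell m(x)]$, and the claim follows.

Let $K=1$ and $\sigma=\min_i\sigma_i$. Put $\mathsf d(x)=0$ if $x$ is not regular, and otherwise
\[
\mathsf d(x)=1\wedge\sum_{y\in V(x,\ell)}\big(2\alpha_{\sigma\eps,\ell}(x)|m(y)|+|m(y)-m(x)|\big).
\]
Then $\tn{\mathsf d}=0$, by Lemma \ref{spread} and because $m$ is slow.

Let $x,x'$ be regular with $|x-x'|>2\ell$, and condition on $\mathcal F_{s-\eps}$. We use Le Cam's Poisson approximation \cite{LeCam}. Suppose an individual lands in $V(x,\ell)$ and in $V(x',\ell)$ with probabilities $\beta$ and $\beta'$. Its contribution to these two sets is within total variation distance $(\beta+\beta')^2\le2\beta^2+2\beta'^2$ of a Poisson process with the same intensity. Moreover, the sum of $\beta^2$ over all individuals is at most $\alpha_{\sigma\eps,\ell}(x)\sum_{y\in V(x,\ell)}|m(y)|$.

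It follows that the restriction of $\xi$ to the two sets is within distance $\mathsf d(x)+\mathsf d(x')$ of a product Poisson law, with mean $m(x)$ on the first set and $m(x')$ on the second. Under that law $h(x)$ and $h(x')$ are independent and centered. Since $h$ is bounded and vanishes at non-regular sites, for all $x,x'$ we get
\[
|E[h^i(x)h^i(x')]|\le C\big(E\mathsf d(x)+E\mathsf d(x')+\one_{\{|x-x'|\le2\ell\}}\big).
\]
Summing against $p_\delta(y,x)p_\delta(y,x')$ gives $E|P_\delta h|^2\le CP_\delta(E\mathsf d+\alpha_{\delta,2\ell})$. The claim follows from Cauchy--Schwarz and Lemmas \ref{transport} and \ref{spread}.

\smallskip
\emph{Step 4: averaging the environment.} Given $A\in\N$, take finitely many Lipschitz functions $\chi_j\ge0$ on $\R_+^k$ with $\sum_j\chi_j\le1$, and with equality on $\{|v|\le A\}$. Choose each $\chi_j$ supported within distance $1/A$ of a rational point $v_j$. Then
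\[
\Phi_\ell(x,m(x))-F_\ell(m(x))=\sum_j\big(\Phi_\ell(x,v_j)-F_\ell(v_j)\big)\chi_j(m(x))+O\big(A^{-1}+\one_{\{|m(x)|>A\}}\big).
\]
Each term of the sum is a bounded centered stationary field times a bounded slow sequence. Lemma \ref{average}(iii) gives $[\Phi_\ell(\cdot,m)-F_\ell(m)]\le C/A$. Let $A\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{sec:proof}

\subsection{Smoothing of the initial condition}

\begin{lem}\label{initial}
In cases (a) and (b), $\tn{P_tu_0-S_t\rho_0}=0$ for every $t>0$.
\end{lem}

\begin{proof}
We argue for one type at a time. In case (b), put $u'=u_0\wedge A$. Then $E|u_0-u'|\le CA^{1-q}$, and independence gives $E|P_t(u'-Eu')|^2\le A^2\alpha_{t,0}$. Hence $\tn{P_t(u_0-Eu_0)}=0$. Since $\tn{Eu_0-\rho_0}=0$, Lemma \ref{transport} concludes.

In case (a), let $\chi\in C_c(\R^n;[0,1])$, and let $\phi$ be continuous with $|\phi|\le H_0$. Put $g_N=\chi(u_0-\phi)$. Then
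\[
\|P_tg_N\|_w=\la g_N,f_N\ra,\qquad f_N=P_t(w\sgn P_tg_N),
\]
where $|f_N|\le1$ and $\EE(f_N)\le C$. Take the set $\mathcal G$ of Theorem \ref{compact}. For large $N$, H\"older's inequality gives
\[
\la g_N,f_N\ra\le\max_{G\in\mathcal G}|\la g_N,G\ra|+C_\chi\|g_N\|_q\,\eps^{1-1/q}.
\]
By the Moment $\&$ Convergence Assumption, $E\|g_N\|_q$ is bounded and $\la g_N,G\ra\to\int\chi(\rho_0-\phi)G$ in $L^1(P)$. Letting $\eps\downarrow0$ we find $\tn{P_tg}\le\int\chi|\rho_0-\phi|$. By Lemma \ref{transport},
\[
\tn{P_tu_0-S_t\rho_0}\le\int\chi|\rho_0-\phi|+C\int(1-\chi)w+\int w\,|S_t(\phi-\rho_0)| .
\]
Let $\phi\to\rho_0$ almost everywhere, and then let $\chi\uparrow1$.
\end{proof}

\subsection{Convergence at fixed times}

\begin{lem}\label{fixed}
In each of the cases (a), (b), (c), $\la u_t,G\ra\to\int G\rho_t$ in probability, for all $t\in[0,T]$ and $G\in C_c(\R^n)$.
\end{lem}

\begin{proof}
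We may take $t>0$. Consider first cases (a) and (b).

\smallskip
\emph{Step 1: Duhamel's formula.} Fix $\delta>0$ and $y\in V$, and take $g_s(x)=p_{\delta+\sigma_i(t-s)}(y,x)$ in \eqref{dynkin}. We have
\[
N^2\sum_{x,x'}r(x,x')\big(p_\tau(y,x')-p_\tau(y,x)\big)^2=-\frac{\dd}{\dd\tau}\,p_{2\tau}(y,y).
\]
So \eqref{bracket} is at most $Cp_{2\delta}(y,y)+C\alpha_{\delta,0}(y)\Lambda^*(y)\le C\alpha_{\delta,0}(y)\Lambda^*(y)$. By Cauchy--Schwarz and Lemma \ref{spread}, the martingale term, as a function of $y$, has $\tn{\cdot}=0$. With Lemma \ref{initial} we obtain
\begin{equation}\label{duhamel}
P_\delta u^i_t=S_{\delta+\sigma_it}\rho^i_0+\int_0^tP_{\delta+\sigma_i(t-s)}R^i(\cdot,u_s)\,\dd s+\mathsf e^i,\qquad\tn{\mathsf e^i}=0 .
\end{equation}

\smallskip
\emph{Step 2: an upper bound on the density.} Sum \eqref{duhamel} over $i$, and use \eqref{mass} and the integral equation for $H$. By Jensen's inequality,
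\[
\big(P_\delta|u_t|-H(t)\big)_+\le b_1\sum_\sigma\int_0^tP_{\sigma(t-s)}\big(P_\delta|u_s|-H(s)\big)_+\dd s+|\mathsf e|,
\]
where $\sigma$ runs over the distinct speeds. Lemma \ref{transport} and Gronwall's lemma give $\tn{(P_\delta|u_t|-H(t))_+}=0$ for all $t>0$ and $\delta>0$. Consequently $\tn{\one_{\{|m|>A_0\}}}=0$ for every $m=m_{s,\eps}$, where $A_0=k(H(T)+1)$. Now $F$ is Lipschitz on $\{|v|\le A_0\}$, and $F(m(x))$ is bounded in $L^{q/p}(P)$. Hence
\begin{equation}\label{lip}
\tn{F(m)-F(\rho_s)}\le C\tn{m-\rho_s},
\end{equation}
with $C$ independent of $s$ and $\eps$.

\smallskip
\emph{Step 3: comparison with the equation.} Let $\Gamma(t)=\sup_{0<s\le t}[u_s-\rho_s]$, a bounded non-decreasing function. By \eqref{mildeq}, $\rho^i_s=S_{\sigma_i\eps}\rho^i_{s-\eps}+O(\eps)$ uniformly in space. Lemma \ref{transport}(iii) then gives $\tn{m_{s,\eps}-\rho_s}\le C\Gamma(s)+C\eps$ for small $\eps$. Combine this with \eqref{lip} and Lemma \ref{replacement}, and let $\eps\downarrow0$:
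\[
[R(\cdot,u_s)-F(\rho_s)]\le C\Gamma(s).
\]
By \eqref{mildeq} and Lemma \ref{transport}(iii), formula \eqref{duhamel} also holds with $\rho_t$ in place of $u_t$ and $F(\rho_s)$ in place of $R(\cdot,u_s)$. Subtracting and using Lemma \ref{transport}(ii), we get $\Gamma(t)\le C\int_0^t\Gamma(s)\dd s$. So $\Gamma\equiv0$. Finally,
\[
\la u_t-\rho_t,G\ra=\la P_\delta(u_t-\rho_t),G\ra+\la u_t-\rho_t,G-P_\delta G\ra .
\]
The first term vanishes in $L^1(P)$. The second has $L^1(P)$ norm at most $C\|G-P_\delta G\|_1$, which converges to $C\|G-S_\delta G\|_{L^1}$. Let $\delta\downarrow0$ and use \eqref{erg}.

\smallskip
In case (c), take $g_s=(\gamma N^n)^{-1}\e^{-\lambda s}P_{\sigma_1(t-s)}G$ in \eqref{dynkin}. The drift vanishes, and \eqref{bracket} is at most $CN^{-n}(\|G\|_2^2+\la\Lambda^*,G^2\ra)$. By \eqref{homog},
\[
\e^{-\lambda t}\la u_t,G\ra=\la u_0,S_{\sigma_1t}G\ra+o(1)\longrightarrow\int\rho_0\,S_{\sigma_1t}G
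\]
in probability. This is the claim, since $\rho_t=\e^{\lambda t}S_{\sigma_1t}\rho_0$.
\end{proof}

\subsection{Uniformity in time}

Fix $G\in C_c^\infty(\R^n)$. Let $\tilde G=G-\nabla\cdot D\nabla G$ and $G_N=(1-L^N)^{-1}\tilde G$. Then $\|G-G_N\|_1\to0$ by \eqref{homog}. The functions $G_N$ and $L^NG_N=G_N-\tilde G$ are bounded in $\|\cdot\|_1$ and in supremum norm, uniformly in $N$. Also $\EE(G_N)\le\|\tilde G\|_2^2\le C$ and $\la\Lambda,|G_N|\ra\le\la\Lambda^*,|\tilde G|\ra\le C$.

\begin{lem}\label{capacity}
$\sup_{t\le T}\la|u_t|,|G-G_N|\ra\to0$ in probability.
\end{lem}

\begin{proof}
Call a bounded function $h\ge0$ excessive if $L^Nh\le h$. For such $h$, \eqref{dynkin} and \eqref{mass} show that $\e^{-Ct}\la|u_t|,h\ra$ is a non-negative local supermartingale. Therefore
\[
P\Big(\sup_{t\le T}\la|u_t|,h\ra>\delta\Big)\le C\delta^{-1}\|h\|_1 .
\]
It suffices to bound $|f|$, where $f=G-G_N$, by an excessive function of small mass.

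For a finite set $A\subset V$, let $h_A(x)$ be the expectation of $\e^{-\tau_A}$ for the walk started at $x$, where $\tau_A$ is the hitting time of $A$. Then $h_A=1$ on $A$, and $h_A=(1-L^N)^{-1}g$ with $g\ge0$ supported in $A$. So $h_A$ is excessive, and
$\|h_A\|_1=\|g\|_1=\la g,h_A\ra=\EE(h_A)+\|h_A\|_2^2$.
If $\phi$ has finite support and $\phi\ge1$ on $A$, then $\|g\|_1\le\la g,\phi\ra=\EE(h_A,\phi)+\la h_A,\phi\ra$. Cauchy--Schwarz gives
\begin{equation}\label{cap}
\|h_A\|_1\le\EE(\phi)+\|\phi\|_2^2 .
\end{equation}

Fix $\eps>0$. Let $A=\{|f|>2\eps\}$, $A'=\{x:x/N\in\supp G\}$ and $U_N=(1-L^N)^{-1}|\tilde G|$. Since $|G_N|\le U_N$,
\[
|f|\le Ch_A+2\eps h_{A'}+U_N\wedge2\eps,
\]
and the right hand side is excessive. Using a smooth cut-off in \eqref{cap}, we get $\|h_{A'}\|_1\le C$. By \eqref{homog}, $\|U_N\wedge2\eps\|_1\to\int U\wedge2\eps$, where $U=\int_0^\infty\e^{-s}S_s|\tilde G|\dd s$ is integrable. This limit vanishes with $\eps$. It remains to show that $\|h_A\|_1\to0$ for fixed $\eps$.

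Let $\phi=\sgn(f)(|f|-\eps)_+$. It has finite support, and $\|\phi\|_1$, $\|\phi\|_2$ and $\|\one_{\{\phi\ne0\}}\|_1$ tend to $0$. Since $\phi$ is a non-decreasing $1$-Lipschitz function of $f$,
\[
\EE(\phi)\le\EE(f,\phi)=\EE(G,\phi)+\la L^NG_N,\phi\ra\le\EE(\phi)^{1/2}\la\Upsilon,\one_{\{\phi\ne0\}}\ra^{1/2}+o(1),
\]
where $\Upsilon(x)=N^2\sum_yr(x,y)(G(y/N)-G(x/N))^2$.

Put $\varsigma_j(x)=\sum_{|y-x|>j}r(x,y)|y-x|^2$. By \eqref{erg}, jumps longer than $j$ contribute at most $C\E_0[\varsigma_j]+o(1)$ to $\|\Upsilon\|_1$. For $N\ge j$, the rest of $\Upsilon$ is at most $C\varsigma_0$ and is supported in a fixed macroscopic ball. Hence
\[
\limsup_N\la\Upsilon,\one_{\{\phi\ne0\}}\ra\le C\,\E_0\big[\varsigma_j+\varsigma_0\one_{\{\varsigma_0>j\}}\big],
\]
which tends to $0$ as $j\to\infty$ by \eqref{second}. So $\EE(\phi)\to0$, and \eqref{cap} applied to $|\phi|/\eps$ concludes.
\end{proof}

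\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{dynkin},
\[
\la u^i_t,G_N\ra=\la u^i_0,G_N\ra+\int_0^tY_s\,\dd s+M_t,\qquad
Y_s=\sigma_i\la u_s^i,L^NG_N\ra+\la R^i(\cdot,u_s),G_N\ra .
\]
By \eqref{bracket} and Doob's inequality, $E\sup_{t\le T}M_t^2\le CN^{-n}$. By \eqref{holder} and Minkowski's inequality, $E|Y_s|^{q/p}\le C$. The integral term is therefore H\"older continuous of exponent $1-p/q$, with a tight H\"older constant. By Lemma \ref{capacity}, $t\mapsto\la u_t,G\ra$ is asymptotically equicontinuous in probability. Together with Lemma \ref{fixed} and the continuity of $t\mapsto\int G\rho_t$, this gives \eqref{conv} for smooth $G$. The general case follows by approximation and positivity.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

For the logistic model, $F(v)=(\lambda-cv)v$, with $\lambda=b-d-c$ if $K_N=1$ and $\lambda=b-d$ if $K_N\to\infty$. The flow of $v'=F(v)$ is
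\[
\varphi_t(v)=\frac{v\,\e^{\lambda t}}{1+cv\int_0^t\e^{\lambda s}\dd s},
\]
which is strictly concave in $v$ for $t>0$. Take $e\ne0$ with $De=0$. The semigroup $S_t$ fixes functions of $e\cdot z$. So $\rho^{(j)}_t(z)=\varphi_t(1+\cos(j\,e\cdot z))$ solves \eqref{mildeq} for every $j\in\N$.

Start the process from independent Poisson variables of mean $K_N\rho_0^{(j)}(x/N)$. For each $j$, case (b) of Theorem \ref{main} gives convergence to $\rho^{(j)}$. As $j\to\infty$, $\rho^{(j)}_t$ converges vaguely, uniformly for bounded $t$, to the constant
\[
\bar\varphi_t=\frac1{2\pi}\int_0^{2\pi}\varphi_t(1+\cos s)\,\dd s .
\]
The vague topology is metrizable. Hence, if $j=j_N\to\infty$ slowly enough, $\pi^N_t\to\bar\varphi_t\,\dd z$ in probability for all $t\ge0$. The moments of $u^N_0(x)$ are bounded, and $\bar\varphi_0=1$. For $t>0$, strict concavity gives $\bar\varphi_t<\varphi_t(1)$, and $\varphi_t(1)$ is the solution of \eqref{pde} started from $1$. \qed

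\section{Examples and perspectives}\label{sec:exa}

\subsection{Random graphs}

\begin{proof}[Proof of Corollary \ref{logistic}]
The assumptions on the environment are checked in \cite[Lemma 3.1]{BS}. The Reaction Assumption holds with $p=2$ and $J(x,x)=1$. The formulas for $F$ follow from the first two Poisson moments. Non-degeneracy of $D$ goes back to \cite{FSS}; we include a short argument.

Let $|e|=1$, let $\psi$ be bounded, and put $h(x)=e\cdot x+\psi(\theta_x\omega)$. Let $\mathbf x(z)$ be the point of $V$ nearest to $z$. Under $\P_0$, let $\mathcal C$ be the Voronoi cell of the origin and $\varrho=\sup_{z\in\mathcal C}|z|$. Stationarity and the Palm inversion formula give
\[
1=\E\big[h(\mathbf x(e))-h(\mathbf x(0))\big]=\gamma\,\E_0\Big[\int_{\mathcal C}\big(h(\mathbf x(z+e))-h(0)\big)\dd z\Big].
\]
For $z\in\mathcal C$ we have $|\mathbf x(z+e)|\le2\varrho+2$. By Cauchy--Schwarz,
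\[
1\le\gamma^2\,\E_0\big[|\mathcal C|^2\e^{2\varrho+2}\big]\;\E_0\Big[\sum_yr(0,y)\big(h(y)-h(0)\big)^2\Big].
\]
The first expectation is finite for $n\ge2$, because $\P_0(\varrho>t)\le C\e^{-t^n/C}$. Thus $e\cdot De>0$, and case (a) applies.
\end{proof}

For the same graph in dimension $1$, one has $D>0$ if and only if $\gamma>1$ \cite[Theorem 1.2]{CF}. So the logistic limit holds for all admissible initial data exactly when $\gamma>1$.

Conditions (A1)--(A8) are verified in \cite[Section 6.1]{BS} for the infinite clusters of long-range and scale-free percolation. Cases (b) and (c) of Theorem \ref{main} apply to them whenever there is a unique infinite cluster, and case (a) applies whenever $D$ is non-degenerate.

\subsection{Reactions}

\textbf{Non-local competition.} Let $k=1$, $c_{+1}=b\zeta(x)$ and $c_{-1}=\zeta(x)(d+\sum_yW(x,y)\zeta(y))$. Here $W\ge0$ is a covariant kernel whose row sum $\overline W$ is in $L^\kappa(\P_0)$; one example is $W(x,y)=\e^{-|x-y|}$ on a Poisson point process. For $J(x,\cdot)$ take the average of $\delta_x$ and the normalized row of $W$, or $\delta_x$ if that row vanishes. The Reaction Assumption holds with $p=2$ and $\Lambda=C(1+\overline W)$, and
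\[
F(v)=\big(b-d-\one_{\{K_N=1\}}\E_0[W(0,0)]-\E_0[\overline W]\,v\big)v .
\]

\textbf{The SIR epidemic.} Let the three types $S,I,R$ have the same speed. Let infections occur at rate $\beta(x)\zeta^S(x)\zeta^I(x)$, where $\beta\in L^\kappa(\P_0)$ is stationary, and recoveries at rate $d\zeta^I(x)$. In both regimes,
\[
F(v)=\big(-\E_0[\beta]v^Sv^I,\ \E_0[\beta]v^Sv^I-dv^I,\ dv^I\big).
\]
This describes the whole epidemic, beyond its branching stage.

With the infection rate $\beta\zeta^S(x)\zeta^I(x)/|\zeta(x)|$ and constant $\beta$, the three speeds may be arbitrary. The macroscopic incidence is then $\beta v^Sv^I/|v|$ if $K_N\to\infty$. If $K_N=1$, conditioning on the total population of the site gives instead
\[
\beta\,v^Sv^I\,\frac{|v|-1+\e^{-|v|}}{|v|^2}.
\]

\subsection{Open problems}

Mass action infection between types of different speeds violates (R3) and is not covered. What is missing there is a substitute for Lemma \ref{moments}. We have not shown that the infinite system has a unique version for every reaction network, and we have not determined when $D$ is non-degenerate on the percolation clusters above. The last question of \cite{BS}, on reactions that are accelerated together with the motion, also remains open.

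\end{document}
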